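\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\C}{\mathbf C}
\newcommand{\tC}{\widetilde C}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}\par\nopagebreak\smallskip}

\title{Curves in local Ahlfors currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which families of curves are charged by a local Ahlfors current, for arbitrary discs and for embedded ones, by means of a Riemann--Hurwitz inequality for limit currents. For embedded discs we show that the curves lying in the diffuse part are also discs or annuli.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be the unit disc and $B$ the unit ball of $\C^2$. A \emph{disc in $B$} is a non constant smooth map $f:\overline D\to\overline B$, holomorphic in $D$. Its \emph{free boundary} is $\partial D\cap f^{-1}(B)$. Lengths and areas are measured in the pulled back metric. A (local) \emph{Ahlfors current} is a limit $T=\lim f_{n*}[D]/a_n$ in $B$, where the disc $f_n$ has area $a_n$ and free boundary of length $o(a_n)$. We call $T$ \emph{embedded} if the $f_n$ can be taken to be injective immersions on $D$.

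Such a current is positive and closed. Its singular part in the sense of Siu (see \cite{De}) is $\sum\nu_j[C_j]$, where the $C_j$ are the irreducible curves it charges. For any such family we write $\tC_j$ for the normalizations and $\iota$ for the natural map on $\tC=\bigsqcup\tC_j$. Duval \cite{D3} proved that each $\tC_j$ is a disc or an annulus. This leaves open how the curves can be singular, how they can meet, and what happens in the diffuse part. Our first result describes the singular part completely.

\begin{theorem}
Let $(C_j)$ be a finite or countable family of distinct irreducible curves of $B$, with weights $\nu_j>0$ such that $\sum\nu_j\operatorname{area}(C_j)=1$. The following are equivalent.
\begin{itemize}
\item[(i)] Some embedded Ahlfors current charges all the $C_j$.
\item[(ii)] Each $\tC_j$ is a disc or an annulus, and $\iota$ becomes an injective immersion after at most one point is removed from each of the discs.
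\item[(iii)] $\sum\nu_j[C_j]$ is an embedded Ahlfors current.
\end{itemize}
Without the word ``embedded'', the same holds in the ball of any dimension, with (ii) reduced to its first half.
\end{theorem}

Thus the annuli charged by an embedded Ahlfors current are smooth and pairwise disjoint. A charged disc may have one node or one cusp, but not two. Three generic lines which meet pairwise in $B$ can be charged together, while four cannot.

The necessity of (ii) is the extreme case of an inequality valid in any dimension and for any topology. For a surface $S$, let $\chi^-(S)\in[0,\infty]$ be the sum of $\max(0,-\chi)$ over its components. Let $X$ be a hermitian manifold of dimension $\geq2$ with a smooth plurisubharmonic exhaustion $\rho$, for instance a Stein or a compact manifold. Let $S_n$ be Riemann surfaces, possibly disconnected, non compact or with smooth boundary. Let $f_n:S_n\to X$ be proper smooth maps, holomorphic inside and non constant on each component. Suppose that $f_{n*}[S_n]/a_n\to T$ for some $a_n>0$, and that $\partial S_n\cap f_n^{-1}(K)$ has length $o(a_n)$ for each compact $K$.

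\begin{theorem}
Let $\sum\nu_j[C_j]$ be the singular part of $T$ and suppose that $\lambda=\liminf\chi^-(S_n)/a_n$ is finite. Then
$$\sum\nu_j\,\chi^-(\tC_j)\leq\lambda .$$
If moreover $X$ is a Stein surface and the $f_n$ are injective immersions off $\partial S_n$, there is a set $P\subset\tC$, finite in each $\tC_j$, such that $\iota$ is an injective immersion on $\tC\setminus P$ and
$$\sum\nu_j\,\chi^-(\tC_j\setminus P)\leq\lambda .$$
\end{theorem}

Unramified coverings of the $\tC_j$ give equality in the first inequality. Our last result does not require the curves to be charged.

\begin{theorem}
Let $T$ be an embedded Ahlfors current in $B$. Suppose that $T\geq\int[C]\,d\mu(C)$, where $\mu$ is a positive Borel measure on the set of reduced curves of $B$, endowed with the topology of currents. Then every irreducible component of a curve in the support of $\mu$ is normalized by a disc or an annulus.
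\end{theorem}

Charged curves correspond to atoms of $\mu$. Embeddedness is needed here. Indeed, by Theorem 1 and a diagonal argument, averages of lines of mass $1$ are Ahlfors currents. One of them is a multiple of $dd^c|z|^2$, and it dominates a small multiple of $i\,dF\wedge d\bar F=\int[F=t]\,i\,dt\wedge d\bar t$ for any non constant polynomial $F$.

Besides \cite{D3}, the closest results we know concern compact manifolds. There a curve charged by an Ahlfors current is rational or elliptic (\cite{D1} in the projective case, see also \cite{D2}). This is the case $\lambda=0$ of the first inequality. Theorem 3 is related to the analytic continuation of the leaves of strongly approximable currents of $P^2(\C)$, due to Dujardin \cite{Du}.

We take from \cite{D1,D3} the scheme of lifting a graph from the curve to $S_n$ and examining the discs it cuts out. For Theorem 2 we first trim $S_n$ along a thin tube around the curve, at a negligible cost in length. The cut-off is of the kind used in the Skoda--El Mir theorem (see \cite{De}). Almost all paths then lift, and the discs can be counted exactly. For Theorem 3 this trimming is not available. We show instead that most lifts have bounded length for the Poincar\'e metric of $D$, so that analytic continuation keeps them close to the curves.

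\section{Proof of Theorem 1}

Clearly (iii) implies (i). Assume (i) and apply Theorem 2 to $X=B$ and $S_n=f_n^{-1}(B)$. Here $\lambda=0$, so $\#(P\cap\tC_j)\leq\chi(\tC_j)$. As $\tC_j$ is not compact, this is (ii).

Assume now (ii). We must build a disc whose normalized current is close to $T=\sum\nu_j[C_j]$ and whose free boundary is short compared with its area. We treat the embedded case. In the other case, take $\eta=0$ below and ignore injectivity.

\head{Reduction to annuli}

Fix $\epsilon>0$ and keep a large finite number of the curves. Take a regular value $r<1$ of $|\iota|$, close to $1$ and not attained at the removed points. By the maximum principle, the components of $\{|\iota|\leq r\}$ are discs, or annuli lying in those $\tC_j$ which are annuli. From each disc component delete a tiny disc, around the removed point if it contains one. Replace $\iota$ by $\iota/r$.

We get finitely many compact annuli $R_i$ with weights $\nu_i$, and $\iota$ is an embedding near their union. The current $\sum\nu_i\iota_*[R_i]$ is as close as we wish to $T$, with mass close to $1$. Each boundary circle is either sent to $\partial B$, which $\iota$ crosses transversally, or is tiny. We make the total weighted length of the tiny circles less than $\epsilon$.

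\head{Unrolling and joining}

View a neighborhood of $R_i$ as a round annulus with coordinate $\zeta=e^\xi$. Choose there a holomorphic vector field $N_i$ along $\iota$, transverse to it. The map $(\zeta,w)\mapsto\iota(\zeta)+wN_i(\zeta)$ is an embedding near $R_i\times\{0\}$. For a large integer $k$, let $Q_i$ be a topological rectangle in the $\xi$-plane made of $\lfloor k\nu_i\rfloor$ consecutive fundamental domains of $R_i$. Enlarge it slightly across the sides sent to $\partial B$. For $\eta>0$ small enough, the maps
$$\xi\mapsto\iota(e^\xi)+\eta\,\xi\,N_i(e^\xi)$$
embed neighborhoods of the $Q_i$ with disjoint images.

Translate the $Q_i$ apart in $\C$. Join them in a chain by disjoint smooth arcs, attached transversally at the middle of the end sides. We get a compact set $K$ with connected complement. By general position our maps extend along the arcs to a $C^1$ embedding $g$ of $K$, each arc going to a path in $B$ of length at most $3$. Apply Mergelyan's theorem to $g'$ and integrate. This gives a polynomial map $h$, so $C^1$-close to $g$ that it embeds a neighborhood of $K$.

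By transversality $Q_i\cap h^{-1}(\overline B)$ is a small perturbation of the original rectangle. Add thin ribbons along the arcs and round off the corners. The restriction of $h$ to the resulting Jordan domain is an embedded disc in $B$. Its free boundary has length at most $k\epsilon+O(1)$. Its current and its area, divided by $k$, tend to $\sum\nu_i\iota_*[R_i]$ and to its mass as $k\to\infty$. This proves (iii).

\section{Proof of Theorem 2}

\head{Counting faces}

Let $G$ be a finite graph in a Riemann surface $S$ without boundary. Each boundary circle of a regular neighborhood of $G$ follows a closed path in $G$, which we call a \emph{contour}. The contour is a \emph{face} if the circle bounds a disc disjoint from $G$. We use the same word for the component of $S\setminus G$ containing this disc. We have
\begin{equation}\label{faces}
-\chi(G)\leq\chi^-(S)+\#\{\text{faces}\}.
\end{equation}
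Indeed we may assume $S$ connected and $G$ non empty. Enclose $G$ in a compact connected subsurface $S'$ with $\chi(S')\geq\chi(S)$. Then $\chi(S')-\chi(G)$ is the sum of the Euler characteristics of the pieces of $S'$ outside the regular neighborhood, and only the faces contribute positively.

Our graphs will be lifts. Let $\Gamma$ be a finite graph with smooth edges in a Riemann surface $E$. A \emph{whisker} of a contour of $\Gamma$ is an arc which leaves a vertex through a corner of this contour and does not meet $\Gamma$ again. Let $\Gamma^+$ be the union of $\Gamma$ and of finitely many whiskers. Let $\pi$ be a holomorphic map from an open subset of $S$ to $E$, with no critical point above $\Gamma^+$, and let $A$ be a finite set of preimages of vertices. Define $G$ as the graph with vertex set $A$ whose edges are the lifts of edges of $\Gamma$ with both ends in $A$.

A vertex $z\in A$ is \emph{complete} if all the oriented edges and whiskers issued from $\pi(z)$ lift from $z$, and the lifted edges end in $A$. A contour is complete if all its vertices are. We shall use three remarks.
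\begin{itemize}
\item[(a)] We have $\chi(G)=\sum_A(1-\frac12\text{valence})$, and a complete vertex has the valence of its image. The number of incomplete contours is at most the number of incomplete vertices times the maximal valence of $\Gamma$.
\item[(b)] Since $\pi$ preserves the cyclic order of edges, a complete contour covers a contour of $\Gamma$ with some degree $\geq1$. Each corner of $G$ lies on a single contour. So the degrees above a contour through $v$ add up to at most $\#(A\cap\pi^{-1}(v))$.
\item[(c)] Suppose that a subharmonic function on $S$ is larger at the ends of the lifted whiskers than anywhere on $G$. Then a complete contour above a contour with a whisker is not a face. Otherwise this face would contain a lifted whisker, against the maximum principle.
\end{itemize}

\head{The argument}

Pass to a subsequence along which $\chi^-(S_n)/a_n\to\lambda$. For the first inequality put $P=\emptyset$. For the second one we define $P$ by means of a lemma, proved at the end of this section.

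\begin{lemma}
Let $f_n$ be injective holomorphic immersions of Riemann surfaces $S_n$ in a complex surface. Let $\varphi_n,\psi_n:D\to S_n$ be injective holomorphic maps such that $f_n\circ\varphi_n$ and $f_n\circ\psi_n$ converge locally uniformly to non constant maps $g$ and $h$.
\begin{itemize}
\item[(1)] If $g(s)=h(t)$, the germs of $g$ at $s$ and of $h$ at $t$ have the same image.
\item[(2)] The image of every germ of $g$ is smooth.
\end{itemize}
\end{lemma}

Say that $p\in\tC$ is \emph{filled} if the branch defined by $p$ is the image of a germ of such a limit $g$. The points at which $\iota$ fails to be immersive or injective form a countable set. After a diagonal extraction, each of them is either filled, or not filled along any subsequence. Let $P$ consist of those of the second kind. By Lemma 1, $\iota$ is an injective immersion on $\tC\setminus P$.

Keep finitely many curves $C_j$ and call $C$ their union. Take compact connected subsurfaces $F_j\subset\tC_j$ whose complements have no relatively compact component. In particular $F_j=\tC_j$ if $\tC_j$ is compact. Take finite subsets $P_j$ of $P$ in the interior of $F_j$. Such subsurfaces exhaust $\tC_j$, and their Euler characteristics tend to $\chi(\tC_j)$. So it is enough to prove that
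\begin{equation}\label{goal}
\sum\nu_j\big(\#P_j-\chi(F_j)\big)\leq\lambda
\end{equation}
when all the terms on the left are positive.

We draw a graph $\Gamma_j$ in $F_j$, away from the singular points of $C$. If $\tC_j$ is compact (so that $P_j=\emptyset$), we choose it with a disc as complement. Then $\chi(\Gamma_j)=\chi(F_j)-1$. Otherwise we take small discs $U_p$ around the points $p\in P_j$, and let $\Gamma_j$ be a spine of $F_j\setminus\bigcup U_p$ containing the circles $\partial U_p$. Then $\chi(\Gamma_j)=\chi(F_j)-\#P_j$.

Put $\Gamma=\bigcup\Gamma_j$. In the non compact case, each contour other than the inner sides of the $\partial U_p$ borders a component of $\tC_j\setminus\Gamma_j$ on which $\rho$ is unbounded. We give it a whisker in the smooth part of $C$, ending at a point where $\rho>\max_\Gamma\rho$.

\begin{fact}
There are open sets $W_n\subset S_n\setminus\partial S_n$ and holomorphic maps $\pi_n:W_n\to C_{\rm reg}$, with $\operatorname{dist}(f_n,\pi_n)\to0$ uniformly, such that the following holds after a perturbation of $\Gamma^+$ tending to $0$ with $1/n$. The map $\pi_n$ has no critical point above $\Gamma^+$, each vertex of $\Gamma_j$ has $\nu_ja_n+o(a_n)$ preimages, and all but $o(a_n)$ of these preimages are complete.
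\end{fact}

Here $A$ is the set of all the preimages of the vertices. Granting this, remark (a) shows that the lifted graph $G_n$ satisfies
$$\chi(G_n)=a_n\sum\nu_j\chi(\Gamma_j)+o(a_n)$$
and has $o(a_n)$ incomplete faces. By (c) applied to $\rho\circ f_n$, there is no complete face above a contour with a whisker. By (b), there are at most $\nu_ja_n+o(a_n)$ complete faces above $\Gamma_j$ when $\tC_j$ is compact. Hence \eqref{goal} follows from \eqref{faces} once we know that there are $o(a_n)$ complete faces above each $\partial U_p$. By (b) again, it suffices that their smallest degree tend to infinity.

Suppose on the contrary that, along a subsequence, there is such a face $Q_n$ of fixed degree $m$. We are in the Stein case, so we may embed $X$ in an affine space. Let $\Omega$ be the trace on $X$ of a small ball centered at $\iota(p)$. On $\Omega$ the branch of $p$ has an equation $\phi=0$, and there is a holomorphic function $x$ with $x\circ\iota=t^a$ for a coordinate $t$ on this branch centered at $p$. We may assume that we chose $U_p=\{|t|<r\}$ with $\iota(\overline U_p)\subset\Omega$.

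By the maximum principle $f_n(Q_n)$ stays in a compact part of $\Omega$, and $\phi\circ f_n\to0$ on $Q_n$. By the argument principle $x\circ f_n$ takes each value of $\{|x|<r^a/2\}$ exactly $am$ times in $Q_n$. A component of the preimage of this disc is simply connected. Parametrize it by $\varphi_n:D\to Q_n$ so that $x\circ f_n\circ\varphi_n$ vanishes at $0$. Up to the factor $r^a/2$, this function is a Blaschke product of degree at most $am$ vanishing at $0$, so its limits are not constant. A limit of $f_n\circ\varphi_n$ is therefore a non constant map into the branch of $p$, sending $0$ to $\iota(p)$. So $p$ is filled along a subsequence, which contradicts $p\in P$.

\head{Lifting paths}

We prove Fact 1. Let $E$ be a thin neighborhood of $\Gamma^+$ in $C_{\rm reg}$. A Stein submanifold has a neighborhood biholomorphic to a neighborhood of the zero section of its normal bundle \cite{Si}, and holomorphic vector bundles on open Riemann surfaces are trivial. After shrinking $E$ we thus get a \emph{tube} $V=E\times\{|w|<1\}$ in $X$, with $V\cap C=E\times\{0\}$. Let $\pi$ be its projection to $E$, and $E_0\Subset E$ a neighborhood of $\Gamma^+$.

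Put $u=\log|w|$ and $Y_t=\overline E_0\times\{-2t\leq u\leq-t\}$ for $t\geq1$. Choose a smooth convex function $\kappa$ vanishing on $(-\infty,-3]$, with $\kappa''\geq1$ on $[-2,-1]$. The functions $v_t=\kappa(u/t)$ are smooth, plurisubharmonic and uniformly bounded on $V$. Let $\theta\geq0$ be a test function on $V$, equal to $1$ on $\overline E_0\times\{|w|\leq\frac12\}$. Since $T$ is closed,
$$\frac1{t^2}\int_{Y_t}T\wedge du\wedge d^cu\leq\int\theta\,T\wedge dd^cv_t=\int v_t\,T\wedge dd^c\theta=O(1).$$
Moreover the mass $\epsilon(t)$ of $T$ on $Y_t$ tends to $0$, because $0<|w|\leq e^{-t}$ there. Let $L_n(s)$ be the length of $f_n^{-1}(E_0\times\{u=-s\})$. The coarea formula and the Cauchy--Schwarz inequality give
$$\limsup_n\frac1{ta_n}\int_t^{2t}L_n(s)\,ds=O\big(\sqrt{\epsilon(t)}\big).$$
Let $t=t_n$ tend to infinity slowly. We find $s_n\in[t_n,2t_n]$ with $L_n(s_n)=o(a_n)$, such that $-s_n$ is a regular value of $u\circ f_n$ and of its restriction to $\partial S_n$.

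The set $f_n^{-1}(E_0\times\{u\leq-s_n\})$ is a surface with corners, which $\pi_n=\pi\circ f_n$ maps properly to $E_0$. Let $W_n$ be its interior. Its boundary $\beta_n$ has length $o(a_n)$. Let $d_n(z)$ be the number of preimages in $W_n$ of $z\in E_0$. As $T|_C=\sum\nu_j[C_j]$, the function $d_n/a_n$ tends weakly to $\nu_j$ on $E_0\cap C_j$, provided $t_n$ grows slowly enough. By Stokes' formula the total variation of $d_n$ is at most the length of $\pi_n(\beta_n)$, which is $o(a_n)$. By the Poincar\'e inequality the convergence therefore holds in $L^1_{\rm loc}$.

Now move $\Gamma^+$ by the flow of a holomorphic vector field without zeros on $E$. For a small complex time $\tau$ we get a graph $\Gamma_\tau^+$, which in suitable local coordinates is a translate of $\Gamma^+$. For almost every $\tau$ it avoids the critical values of $\pi_n$ in $W_n$, and it meets $\pi_n|_{\beta_n}$ transversally, away from vertices, ends and corners. The number $e_n(\tau)$ of points of $\beta_n$ above $\Gamma_\tau^+$ satisfies Crofton's estimate
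$$\int e_n(\tau)\,d\tau=O(\operatorname{length}\beta_n)=o(a_n),$$
where $d\tau$ is the area element. By properness, the lift of an edge or a whisker goes on until it hits $\beta_n$. Two lifts of the same oriented arc cannot stop at the same point, as $\pi_n$ is locally injective there. So there are $O(e_n(\tau))$ incomplete vertices. It remains to pick a generic $\tau_n\to0$ such that $e_n(\tau_n)=o(a_n)$ and $d_n=\nu_ja_n+o(a_n)$ at the moved vertices. This is possible by Crofton's estimate and the $L^1_{\rm loc}$ convergence.

\head{Proof of Lemma 1}

Statement (1) is the classical persistence of intersections. If the images were distinct, $(s,t)$ would be an isolated zero of $g(s)-h(t)$, computed in a chart. For large $n$, the map $f_n\varphi_n(s)-f_n\psi_n(t)$ would have a finite non empty zero set nearby. But this set is $\{\varphi_n(s)=\psi_n(t)\}$, which has no isolated point.

Statement (2) is in substance due to Lyubich and Peters \cite{LP}. We include a proof. It uses the theorem of Abhyankar and Moh \cite{AM}: if two non constant polynomials define an embedding of $\C$ in $\C^2$, then one of their degrees divides the other.

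A germ with singular image reads $(t^a,t^b+O(t^{b+1}))$ in suitable coordinates, where $2\leq a<b$ and $a\nmid b$. To see this, let $a$ be its order, arrange that $x=t^a$, and subtract from $y$ its terms which are powers of $x$. Suppose that some such germ is a limit of injective immersions $(x_n,y_n)$ near $0$. Among all of them choose one with $(a,b)$ lexicographically minimal.

Write $x_{n,k},y_{n,k}$ for the Taylor coefficients. By Hurwitz's theorem, small translations at the source and the target give $x_{n,0}=x_{n,a-1}=0$. Subtracting from $y_n$ a small polynomial in $x_n$ of degree $<b/a$, we also get $y_{n,k}=0$ for all multiples $k<b$ of $a$, including $0$. Indeed this is a linear system whose matrix tends to the identity and whose right hand side tends to $0$. Put
$$\delta_n=\max\Big(\max_{k<a}|x_{n,k}|^{\frac1{a-k}},\ \max_{k<b}|y_{n,k}|^{\frac1{b-k}}\Big).$$
It tends to $0$, and it is positive since our maps are immersions. After extraction, the embeddings $(\delta_n^{-a}x_n(\delta_ns),\delta_n^{-b}y_n(\delta_ns))$ converge on $\C$ to a pair $(p,q)\neq(s^a,s^b)$ of monic polynomials of degrees $a$ and $b$, with the same vanishing coefficients.

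Suppose that the germ of $(p,q)$ at $s_0$ has a singular image. Its order is at least $a$ by minimality, so $p=p(s_0)+(s-s_0)^a$. Our normalization forces $s_0=0$ and $p=s^a$. Then $q\neq s^b$ vanishes at $0$ to an order $b'$ with $a<b'<b$ and $a\nmid b'$, against minimality.

So all the germs of $(p,q)$ have smooth images. By (1) the image of $(p,q)$ is a smooth affine curve. Being a polynomial image of $\C$, it is isomorphic to $\C$. Hence $(p,q)=(p_1,q_1)\circ r$, where $r$ is a polynomial and $(p_1,q_1)$ a polynomial embedding. The theorem of Abhyankar and Moh gives $a\mid b$, a contradiction.

\section{Proof of Theorem 3}

Let $T=\lim f_{n*}[D]/a_n\neq0$, the discs being embedded. For $z\in D$ put
$$g_{n,z}(s)=f_n\Big(\frac{s+z}{1+\bar zs}\Big),\qquad\|f_n'\|(z)=|g_{n,z}'(0)|\leq1.$$
The word hyperbolic refers to the metric of curvature $-1$ on $D$. We postpone the proof of the following estimates.

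\begin{lemma}
Let $K\subset B$ be compact.
\begin{itemize}
\item[(1)] The set $f_n^{-1}(K)\cap\{\|f_n'\|<\eta\}$ has area $O(\sqrt\eta\,a_n)$, uniformly in $n$ and $\eta$.
\item[(2)] There are closed sets $H_n\subset D$ such that $(D\cap f_n^{-1}(K))\setminus H_n$ has hyperbolic area $O(a_n)$ and, for every $R$, $\|f_n'\|\to0$ uniformly on the hyperbolic $R$-neighborhood of $H_n$.
\end{itemize}
\end{lemma}

\head{The argument}

Suppose that a curve $C$ in the support of $\mu$ has a component whose normalization has negative Euler characteristic. As in Section 3 we find in $C_{\rm reg}$ a bouquet $\Gamma$ of $\ell\geq2$ loops at a vertex $v$, each contour of which has a whisker ending where $\rho>\max_\Gamma\rho$. Take a connected tube $V=E\times D$ around $\Gamma^+$, relatively compact in a larger one. Move $\Gamma^+$ as before, with $\tau$ in a small disc. The graphs $\Gamma_\tau^+$ stay in a compact set $E_1\subset E$, and their vertex $v_\tau$ describes a disc $\Delta$. If the tube is thin and $\Delta$ is small, $\rho$ is larger above the ends of the whiskers of $\Gamma_\tau$ than above $\Gamma_\tau$. Put $\pi_n=\pi\circ f_n$ on $W_n=D\cap f_n^{-1}(V)$.

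Let $\mathcal L$ be the compact set of the graphs of holomorphic functions $E\to\{|w|\leq\frac12\}$. A curve close to $C$ as a current is close to it as a set on compact subsets, and has degree $1$ over $E$. So it cuts $V$ along an element of $\mathcal L$. Therefore
\begin{equation}\label{dom}
T\geq\int_{\mathcal L}[L]\,d\mu'(L)\quad\text{in }V,\qquad\mu'\neq0.
\end{equation}

As in \cite{Du,D1} we record the limit discs by a measure. Let $\mathcal H$ be the compact metrizable space of holomorphic maps $D\to\overline B$. Let $m_n$ be the image by $z\mapsto g_{n,z}$ of the area measure of $f_n$, divided by $a_n$. After extraction $m_n\to m$. By Lemma 2(1), $g'(0)\neq0$ for $m$-almost every $g$ with $g(0)\in B$. Writing $\xi_g=g'(0)/|g'(0)|$, we may then pass to the limit and get, for any test form $\psi$,
\begin{equation}\label{rep}
\langle T,\psi\rangle=\int\psi_{g(0)}(\xi_g,i\xi_g)\,dm(g).
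\end{equation}

Let $\mathcal K$ be the set of those $g\in\mathcal H$, constant or not, such that $g(0)\in\overline\Delta\times D$ and the germ of $g$ at $0$ takes its values in an element of $\mathcal L$. It is compact by the identity principle. Choose $\delta_n\to0$ so slowly that the restriction of $m_n$ to the $\delta_n$-neighborhood of $\mathcal K$ tends to $m|_{\mathcal K}$. Put
$$O_n=\{z\in D:\operatorname{dist}(g_{n,z},\mathcal K)<\delta_n\},\qquad A_n(\tau)=O_n\cap\pi_n^{-1}(v_\tau).$$
For almost every $\tau$ the set $A_n(\tau)$ is finite and $\pi_n$ has no critical point above $\Gamma_\tau^+$. We lift $\Gamma_\tau$ with $A_n(\tau)$ as set of vertices, and call $i_n(\tau)$ the number of incomplete ones.

\begin{fact}
We have $\liminf\frac1{a_n}\int\#A_n(\tau)\,d\tau>0$.
\end{fact}

\begin{fact}
We have $\int i_n(\tau)\,d\tau=o(a_n)$.
\end{fact}

By remark (c) the lifted graph has no complete face. So \eqref{faces} and remark (a) give $(\ell-1)\#A_n(\tau)=O(i_n(\tau))$. This is incompatible with the two facts, and the theorem follows.

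\head{Finding vertices}

We prove Fact 2. Let $\mathcal U$ be the open set of those $g$ with $g(0)\in\Delta\times D$ and $g'(0)\neq0$. Use $\tau$ as a coordinate on $\Delta$. By the area formula and lower semicontinuity, the lower limit in Fact 2 is at least
$$\int_{\mathcal K\cap\mathcal U}\frac{|(\pi\circ g)'(0)|^2}{|g'(0)|^2}\,dm(g).$$
The integrand is positive, so we only have to exclude $m(\mathcal K\cap\mathcal U)=0$.

Assume this equality. Put $\mathcal M=(\mathcal U\cap\operatorname{supp}m)\setminus\mathcal K$ and $Y=\{g(0):g\in\mathcal M\}$. These sets are $\sigma$-compact, and by \eqref{rep} the current $T$ is carried by $Y$ in $\Delta\times D$. Lemma 1(1) applies to any two elements of $\mathcal M$. So the line $\C g'(0)$ depends only on $g(0)$. It is the kernel of a Borel $(1,0)$-form $\alpha$ of norm $1$ on $Y$, and $T\wedge i\alpha\wedge\bar\alpha=0$ by \eqref{rep}. By \eqref{dom} there is $L\in\mathcal L$ such that almost every point of $L$ above $\Delta$ lies in $Y$ and has tangent line $\ker\alpha$.

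Thus uncountably many $g\in\mathcal M$ are tangent to $L$ at distinct points $g(0)$. Among them we find a convergent sequence $g_k\to g$ together with its limit, with $g_k(0)\neq g(0)$. We rule this out as follows (compare \cite[Lemma 6.4]{BLS}). Take coordinates centered at $g(0)$ in which $L=\{y=0\}$. Near $0$ the maps $g_k$ and $g$ parametrize graphs of functions $h_k\to h$ over a fixed disc. We have $h(0)=0$, and $h\not\equiv0$ since $g\notin\mathcal K$. Also $h_k(x_k)=h_k'(x_k)=0$ for some $x_k\to0$, $x_k\neq0$. So $h_k\not\equiv h$ for large $k$, and $h-h_k$ has no zero by Lemma 1(1). Harnack's inequality for the positive harmonic function $-\log|h-h_k|$ gives
$$\Big|\frac{h'(x_k)}{h(x_k)}\Big|=O\Big(\log\frac1{|h(x_k)|}\Big).$$
This is absurd, since the left side is of order $1/|x_k|$ and the right side of order $\log(1/|x_k|)$.

\head{Lifting and gluing}

We prove Fact 3. Fix a small $\eta$ and a large $R$. By the area formula, a subset of $D$ of area $a$ contains on average $O(a)$ points of $\pi_n^{-1}(v_\tau)$. Apply Lemma 2 with $K=\overline V$, and first discard the vertices where $\|f_n'\|<\eta$. On average there are $O(\sqrt\eta\,a_n)$ of them.

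Define $\|\pi_n'\|$ like $\|f_n'\|$. A lifted path has hyperbolic speed $O(1/\|\pi_n'\|)$, while the Jacobian of $\pi_n$ with respect to the hyperbolic area $\sigma$ is of order $\|\pi_n'\|^2$. So the hyperbolic length of $\pi_n^{-1}(\Gamma_\tau^+)\setminus H_n$ is on average
$$O\Big(\int_{W_n\setminus H_n}\|\pi_n'\|\,d\sigma\Big)=O\big(\sigma(W_n\setminus H_n)\big)=O(a_n).$$
From each vertex consider the maximal lifts in $W_n$ of the oriented loops and of the whiskers. Discard the vertex if one of them has hyperbolic length more than $R$ outside $H_n$. On average this removes $O(a_n/R)$ vertices. For large $n$ the remaining vertices are at distance more than $R$ from $H_n$. Their lifts cannot reach $H_n$, and so have total hyperbolic length at most $R$.

We claim that for large $n$ these lifts go all the way, and that the end $z'$ of a lifted loop satisfies $\operatorname{dist}(g_{n,z'},\mathcal K)<\delta_n'$, for some $\delta_n'\to0$ independent of $\tau$ and of the vertex.

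It is enough to check this along a subsequence of any sequence of such lifts. Call $z_n$ their origins and recenter $D$ at $z_n$. After extraction $g_{n,z_n}$ tends to some $g\in\mathcal K$, whose germ at $0$ takes its values in some $L\in\mathcal L$. Add to the lifts their limit points in $D$ and parametrize them by $[0,1]$ at constant hyperbolic speed. They converge after extraction to a path $\gamma$ in $D$. Consider the times $s$ such that $g(\gamma(s))\in L\cap\pi^{-1}(E_1)$ and the germ of $g$ at $\gamma(s)$ takes its values in $L$. This set contains $0$. It is open because the lifts project into $E_1$. It is closed by the identity principle, since $L\cap\pi^{-1}(E_1)$ is compact in $V$. So it contains $1$. For large $n$ the end point of the lift therefore lies in $W_n$, at a point where $\pi_n$ is a local homeomorphism. Being maximal, the lift goes all the way. In the case of a loop, $g$ recentered at $\gamma(1)$ belongs to $\mathcal K$. The claim follows.

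We may take $\delta_n'\geq\delta_n$. Define $O_n'$ like $O_n$, with $\delta_n'$ in place of $\delta_n$. As $\mathcal K$ is compact, the area of $O_n'$ is at most $m(\mathcal K)a_n+o(a_n)$. So $O_n'\setminus O_n$ has area $o(a_n)$. Distinct lifts of an oriented loop have distinct ends, hence on average only $o(a_n)$ of our lifted loops end outside $A_n(\tau)$. Altogether
$$\limsup\frac1{a_n}\int i_n(\tau)\,d\tau=O\Big(\sqrt\eta+\frac1R\Big),$$
and we let $\eta\to0$ and $R\to\infty$.

\head{Proof of Lemma 2}

Statement (1) comes from the count of good squares familiar for laminar currents \cite{BLS,dT}. We need to allow for the free boundary. By the coarea formula there is a ball $B_n\Subset B$ containing $K$ such that $\Omega=D\cap f_n^{-1}(B_n)$ has a piecewise smooth boundary of length $O(a_n)$. Let $x$ be a non constant coordinate of $f_n$ and $a_x=\int_\Omega|x'|^2$. We may assume $r=\sqrt\eta$ small.

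Lift by $x|_\Omega$ a randomly translated square grid of mesh $r$, taking all the preimages of the vertices. Their number $k$ has mean $a_x/r^2$. By Crofton's estimate, as in Section 3, the number $e$ of incomplete ones has mean $O(a_n/r)$. By \eqref{faces} the lifted graph has at least $k-2e$ faces in $D$, of which at least $k-6e$ are complete. There are at most $4k$ corners, so the degrees of the complete faces add up to at most $k$. Hence at least $k-12e$ of them have degree $1$.

These faces lie in $\Omega$ by the maximum principle, and $x$ maps them conformally onto squares. By the Schwarz lemma $\|f_n'\|\geq r^2=\eta$ at the points sent at distance at least $r^2$ from the sides. Taking means, the integral of $|x'|^2$ on $\Omega\cap\{\|f_n'\|\geq\eta\}$ is at least $(1-4r)(a_x-O(ra_n))$. Summing over the two coordinates gives (1).

Since $T\neq0$ and $a_n\geq\pi\sup\|f_n'\|^2$, statement (1) also shows that $a_n$ is bounded away from $0$.

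For (2), cut $\partial D$ into $\lceil a_n\rceil+2$ closed arcs, each carrying the same length $\epsilon_n$ of free boundary. Then $\epsilon_n\to0$. Their ends span an ideal polygon of hyperbolic area $\pi\lceil a_n\rceil=O(a_n)$. The rest of $D$ consists of one hyperbolic half-plane for each arc $I$. Let $H_n$ be the union of the closed half-planes for which $f_n(I)$ misses $\partial B$. For such an arc, $f_n(I)$ has diameter at most $\epsilon_n$. On the $(R+1)$-neighborhood of its half-plane, the harmonic measure of $I$ is bounded below in terms of $R$. By the two-constant theorem the oscillation of $f_n$ there tends to $0$, uniformly in $I$. Cauchy's estimate then gives $\|f_n'\|\to0$ on the $R$-neighborhood of $H_n$.

On any other arc $I$ we have $|f_n|\geq1-\epsilon_n$. Take a test function $\theta$ on $B$ equal to $1$ on $K$. For large $n$ the function $\psi=\theta\circ f_n$ vanishes near $I$. Restrict it to the half-plane $H$ of $I$ and extend it by reflection in the boundary geodesic. We get a compactly supported Lipschitz function on $D$. As the spectrum of the hyperbolic Laplacian starts at $\frac14$,
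$$\int_H\psi^2\,d\sigma\leq4\int_H|\nabla\psi|^2=O\Big(\int_H|f_n'|^2\Big),$$
where the last two integrals are euclidean, by conformal invariance. Summing over these half-planes and adding the polygon, we obtain the bound $O(a_n)$.

\end{document}
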